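\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm0}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{para}[thm]{}
\newtheorem*{aspt}{Assumption}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\bff}{\mathbb{F}}
\newcommand{\orb}{\pi_1^{\mathrm{orb}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[Characteristic varieties and logarithmic flows]{Characteristic varieties of quasi-projective manifolds and logarithmic flows}
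\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal, Cogolludo and Matei, refining a theorem of Arapura, showed that an irreducible component of a characteristic variety of a quasi-projective manifold is either pulled back from an orbifold curve or a torsion point. We give a short proof which uses no Hodge theory with twisted coefficients. A positive-dimensional component is treated by means of one valuation of its function field and the gradient flow of one logarithmic form. An isolated point is treated by means of one Frobenius automorphism.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the first cohomology of a smooth complex variety $X$ is explained by its maps onto curves. For rank one local systems this principle is expressed through the characteristic varieties $\Sigma_k(X)$, which consist of the characters $\xi$ of $\pi_1(X)$ with $\dim H^1(X;\bc_\xi)\geq k$. The aim of this paper is a simple proof of the following theorem of Artal, Cogolludo and Matei.

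\begin{thm0}[{\cite[Theorem~1]{ACM}}]\label{thm-main}
Let $X$ be a connected smooth complex quasi-projective variety and let $k\geq1$. Every irreducible component $V$ of $\Sigma_k(X)$ is of one of two kinds:
\begin{enumerate}
\item\label{main-orb} $V=f^*(W)$, where $f:X\to C_\varphi$ is a surjective orbifold morphism onto an orbifold supported by a smooth algebraic curve, and $W$ is an irreducible component of $\Sigma_k(\orb(C_\varphi))$;
\item\label{main-tors} $V$ is not of this form, and it consists of a single torsion character.
\end{enumerate}
\end{thm0}

For compact manifolds, results of this type are due to Beauville~\cite{Be}, Simpson~\cite{Si1}, Campana~\cite{Ca} and Delzant~\cite{Dz}. The quasi-projective case was opened by Arapura~\cite{Ar}. The proof in~\cite{ACM} builds on his method. It uses Deligne extensions, Timmerscheidt's Hodge theory for unitary local systems, a twisted Castelnuovo--de Franchis theorem and the countability of pencils. A delicate comparison is needed for characters which do not ramify along the whole boundary, and some unitary characters require, in addition, actions on trees and Simpson's Lefschetz theorem~\cite{Si2}. Other proofs that isolated points are torsion were later given by Budur and Wang~\cite{BW}, through transcendence theory, and by Esnault and Kerz~\cite{EK}, through $p$-adic methods. These two works cover all cohomological degrees, but they do not construct maps onto curves.

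None of these results is used below. Our proof has three parts. The first is a statement in which no local system appears. By a \emph{pencil} we mean a surjective morphism onto a smooth curve with connected generic fiber.

\begin{thm0}\label{thm-alt}
Let $X$ be as above and let $\chi:\pi_1(X)\to\bz$ be a non-zero homomorphism. Then $\ker\chi$ is finitely generated, or $\chi$ vanishes on the fundamental group of the generic fiber of a pencil $f:X\to C$.
\end{thm0}

This statement is known. For compact K\"ahler manifolds it is due to Napier and Ramachandran~\cite[Theorem~4.3]{NR}, and it also follows from Simpson's Lefschetz theorem. For quasi-projective manifolds it is contained in Yuan Liu's~\cite[Theorem~B]{Liu}. It is also a consequence of the earlier~\cite[Theorem~A]{Ro} of Rogov, one step of whose proof is questioned in~\cite{Liu}. Since Theorem~\ref{thm-alt} carries the geometric difficulty, we prove it in full. Milnor tubes and the quotient of the Albanese variety come from~\cite{Si2}. Imaginary residues, the real oriented blow-up and the pushing of paths along a flow all appear in~\cite{Liu}, where the last idea is attributed to Zhou.

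Both~\cite{Ro} and~\cite{Liu} first reduce to surfaces, and~\cite{Liu} then studies three types of critical neighborhoods, according to the position of the boundary. Our simplification is to take both the zeros and the gradient of the form in the \emph{logarithmic} tangent bundle of the whole boundary. There is then one compact critical set and one type of neighborhood, in every dimension. The flow is complete, and it is uniform by compactness. Moreover, we only have to check that certain open subsets of the universal covering are connected.

The second part deduces the positive-dimensional case of Theorem~\ref{thm-main}. Following an idea of Delzant~\cite{Dz}, we compose the generic character of $V$ with a valuation in order to obtain~$\chi$. A few lines about affine maps replace his Bruhat--Tits tree, and they handle all $k$ at once. An application of the Lefschetz alternative to jump loci through tropical geometry, joint with Yongqiang Liu, is announced in~\cite{Liu}; we have not seen that work.

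The third part deals with isolated points. Such a point is periodic under every automorphism of the profinite completion of $\pi_1(X)$, while a character which is periodic under a Frobenius automorphism is torsion. This use of the Galois action is due to Arapura and Nori~\cite[\S3]{AN}, and it is also the starting point of~\cite{EK}. For isolated points it needs only the fact that a variety over a finite field has finitely many rational points.

In~\S\ref{sec-prelim} we fix notation and state the four classical facts that we quote. Two lemmas on normal subgroups are proved in~\S\ref{sec-orb}. Theorem~\ref{thm-alt} is proved in~\S\ref{sec-log}, isolated points are treated in~\S\ref{sec-isol}, and the proof of Theorem~\ref{thm-main} is completed in~\S\ref{sec-char}. We end with some examples in~\S\ref{sec-exam}.

\section{Preliminaries}\label{sec-prelim}

\begin{para}\textbf{Characteristic varieties.}
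Let $G$ be a finitely presented group with abelianization $H$. Let $K$ be a field and $\xi:G\to K^*$ a character. A \emph{cocycle} is a map $\alpha:G\to K$ with $\alpha(gg')=\alpha(g)+\xi(g)\alpha(g')$. Equivalently, the maps $x\mapsto\xi(g)x+\alpha(g)$ define an action of $G$ on $K$. The cocycle is a \emph{coboundary} if this action has a fixed point, and $H^1(G;K_\xi)$ is the space of cocycles modulo coboundaries. We put
\[
\bt_G:=\Hom(G,\bc^*),\qquad
\Sigma_k(G):=\{\xi\in\bt_G\mid\dim H^1(G;\bc_\xi)\geq k\}.
\]
If $G=\pi_1(X)$, then $H^1(X;\bc_\xi)=H^1(G;\bc_\xi)$, so $\Sigma_k(X)=\Sigma_k(G)$.

A presentation with $n$ generators and $s$ relators exhibits $H^1(G;K_\xi)$ as the middle cohomology of a complex $K\to K^n\to K^s$. Its differentials are the values at $\xi$ of two fixed matrices over $\bz[H]$. Thus $\dim H^1\geq k$ means that their block sum has rank at most $n-k$. Taking minors, we get an ideal $I_k\subset\bz[H]$ such that, for every $K$ and $\xi$,
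\begin{equation}\label{eq-ideal}
\dim_K H^1(G;K_\xi)\geq k\iff\xi(I_k)=0.
\end{equation}
Let $V\subset\bt_G$ be an irreducible closed subvariety. Its \emph{generic character} $\xi_V:G\to\bc(V)^*$ sends $g$ to the function $\xi\mapsto\xi(g)$ on $V$. By~\eqref{eq-ideal},
\begin{equation}\label{eq-generic}
V\subset\Sigma_k(G)\iff\dim_{\bc(V)}H^1(G;\bc(V)_{\xi_V})\geq k.
\end{equation}
If $q:G\to\Pi$ is an epimorphism, then $q^*$ identifies $\bt_\Pi$ with the closed subgroup of characters trivial on $\ker q$. Pull-back is injective on $H^1$, since it does not change the fixed points of an action. Hence
\begin{equation}\label{eq-infl}
q^*(\Sigma_k(\Pi))\subset\Sigma_k(G).
\end{equation}
\end{para}

\begin{para}\textbf{Quasi-projective manifolds.}
From now on $X$ is a connected smooth quasi-projective variety and $G:=\pi_1(X)$. We write $X=\bar X\setminus\cD$, with $\bar X$ smooth and projective and $\cD$ a simple normal crossing divisor. The \emph{logarithmic forms} of $X$ are the elements of $H^0(\bar X;\Omega^1_{\bar X}(\log\cD))$. Apart from textbook material, we use the following facts.
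\begin{itemize}
\item[(F1)] Logarithmic forms are closed. Every class in $H^1(X;\bc)$ is represented by $\omega_1+\bar\omega_2$, with $\omega_1$ logarithmic and $\omega_2$ holomorphic on $\bar X$; see~\cite[3.2.13, 3.2.14]{De}.
\item[(F2)] There is a morphism $a:X\to\Alb(X)$ to a semiabelian variety which identifies $H_1(X;\bz)/\text{torsion}$ with $H_1(\Alb(X);\bz)$, and the invariant $1$-forms of $\Alb(X)$ with the logarithmic forms of $X$. Every morphism from $X$ to a semiabelian variety is $a$ followed by a homomorphism and a translation; see~\cite{Ii}.
\item[(F3)] A dominant morphism from $X$ to a curve is a locally trivial topological fibration outside finitely many fibers; see~\cite[Corollaire~5.1]{Ve}.
\item[(F4)] If $X$ and its base point are defined over a subfield $K_0\subset\bc$, then the profinite completion $\hat G$ is the \'etale fundamental group of $X_{\bar K_0}$. So $\Gal(\bar K_0/K_0)$ acts on $\hat G$ by continuous automorphisms, functorially in $X$; see~\cite[Exp.~IX, XII, XIII]{SGA}.
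\end{itemize}
\end{para}

\section{Orbifold groups and valuations}\label{sec-orb}

An \emph{orbifold} $C_\varphi$ is a smooth curve $C$ with a function $\varphi:C\to\bz_{>0}$ which equals $1$ outside a finite set $P$. Its group $\orb(C_\varphi)$ is the quotient of $\pi_1(C\setminus P)$ by the relations $\mu_p^{\varphi(p)}=1$, where $\mu_p$ is a meridian of $p\in P$. A dominant morphism $f:X\to C$ is an \emph{orbifold morphism} to $C_\varphi$ if each divisor $f^*(p)$ is divisible by $\varphi(p)$. The first lemma is well known, cf.~\cite{No,CKO}.

\begin{lem}\label{lem-orb}
Let $f:X\to C$ be a pencil and let $\varphi(p)$ be the $\gcd$ of the multiplicities of $f^*(p)$. The orbifold morphism $f:X\to C_\varphi$ induces an epimorphism $G\to\orb(C_\varphi)$. Its kernel is the image $N$ of the fundamental group of the generic fiber, and so it is finitely generated.
\end{lem}

\begin{proof}
By (F3) there is a finite set $P\subset C$ outside which $f$ is a locally trivial fibration with reduced connected fibers. Let $X_0:=f^{-1}(C\setminus P)$ and let $Y$ be one of these fibers. The sequence $\pi_1(Y)\to\pi_1(X_0)\to\pi_1(C\setminus P)\to1$ is exact. The group $G$ is obtained from $\pi_1(X_0)$ by killing the meridians of the components of $f^{-1}(P)$. Hence $N$ is normal, and $G/N$ is obtained from $\pi_1(C\setminus P)$ by killing the images of these meridians. A component of multiplicity $m$ in $f^*(p)$ gives the relation $\mu_p^m=1$. Together, the components of $f^*(p)$ give $\mu_p^{\varphi(p)}=1$.
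\end{proof}

The second lemma is an argument of Delzant~\cite[\S4.3]{Dz}, with the tree removed.

\begin{lem}\label{lem-val}
Let $K$ be a field with a discrete valuation $\nu$. Let $\xi:G\to K^*$ be a character such that $\chi:=\nu\circ\xi\neq0$ and $H^1(G;K_\xi)\neq0$. Let $N\subset\ker\chi$ be a finitely generated subgroup which is normal in $G$. Then $\xi$ is trivial on $N$, and $H^1(G/N;K_\xi)=H^1(G;K_\xi)$.
\end{lem}

\begin{proof}
Let $\alpha$ be any cocycle. As $\xi(N)$ consists of units, $\nu\circ\alpha$ is bounded below on $N$ by its minimum on a finite generating set. For $n\in N\cap\ker\xi$ and $g\in G$ we have $\alpha(gng^{-1})=\xi(g)\alpha(n)$. Since $\chi$ is not bounded below, $\alpha(n)=0$. Thus
\begin{equation}\label{eq-vanish}
\text{every cocycle vanishes on }N\cap\ker\xi.
\end{equation}
Now let $G$ act on $K$ through a cocycle which is not a coboundary. By~\eqref{eq-vanish} the subgroup $[G,N]\subset N\cap\ker\xi$ acts trivially, so the action of $N$ commutes with that of $G$. An element $n\in N$ with $\xi(n)\neq1$ would have exactly one fixed point, which would then be fixed by $G$. Hence $N\subset\ker\xi$. By~\eqref{eq-vanish}, every cocycle descends to $G/N$.
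\end{proof}

\section{Logarithmic forms and finitely generated kernels}\label{sec-log}

In this section we prove Theorem~\ref{thm-alt}. Dividing $\chi$ by an integer, we may assume that it is onto. The empty set is regarded as connected.

\begin{para}\textbf{The form and its zeros.}
Represent $\chi\in H^1(X;\bz)$ by $\omega_1+\bar\omega_2$ as in (F1), and put $\omega:=\omega_1+\omega_2$. Then $\re\omega$ represents $\chi$, so $\omega\neq0$. The period of $\omega$ along a meridian $\mu$ of $\cD$ is $\chi(\mu)$. Hence, in coordinates $z_1,\dots,z_d$ centered at a point of $\bar X$ such that $\cD=\{z_1\cdots z_r=0\}$,
\begin{equation}\label{eq-local}
\omega=\sum_{j=1}^r\frac{n_j}{2\pi\sqrt{-1}}\frac{dz_j}{z_j}+dg,
\qquad n_j\in\bz,\quad g\text{ holomorphic}.
\end{equation}
Let $\pi:\tilde X\to X$ be the universal covering and let $h:\tilde X\to\br$ be a primitive of $\pi^*\re\omega$. It satisfies $h(\gamma x)=h(x)+\chi(\gamma)$ for $\gamma\in G$.

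Let $\cT$ be the logarithmic tangent bundle of $(\bar X,\cD)$, with local frame
\[
z_1\partial_1,\dots,z_r\partial_r,\partial_{r+1},\dots,\partial_d.
\]
We stratify $\bar X$ by the number of branches of $\cD$ through a point, so that $X$ is the open stratum. The image of $\cT_p$ in $T_p\bar X$ is the tangent space of the stratum through $p$. A \emph{logarithmic vector field} is a $C^\infty$ section of $\cT$. It defines a real vector field tangent to each component of $\cD$, whose flow therefore preserves~$X$.

Let $Z\subset\bar X$ be the set of points $p$ at which $\omega:\cT_p\to\bc$ is zero. It is a closed algebraic subset, possibly empty. Let $Z_1,\dots,Z_s$ be its connected components.
\end{para}

\begin{lem}\label{lem-prim}
On a neighborhood of $Z$ in $\bar X$ there is a holomorphic function $F$ such that $dF=\omega$ and $F|_Z=0$.
\end{lem}

\begin{proof}
Write~\eqref{eq-local} at $p\in Z$. Evaluating on $z_j\partial_j$ at $p$ gives $n_j=0$, so $\omega=dg$, and we may take $g(p)=0$. Near $p$, the set $Z$ is the union of the critical sets of the restrictions of $g$ to the strata. Its image under $g$ has measure zero, by Sard's theorem. By the open mapping theorem, $g$ is constant on each branch of $Z$ at $p$. Thus at each point of $Z$ the form $\omega$ has a unique germ of primitive vanishing on $Z$. These germs form a section of the sheaf of holomorphic functions over the compact set $Z$, and such a section extends to a neighborhood.
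\end{proof}

The two cases of Theorem~\ref{thm-alt} will be distinguished by whether or not $F^{-1}(0)$ leaves each $Z_i$.

\begin{lem}\label{lem-pencil}
Suppose that some $Z_i$ has a neighborhood in which $F$ vanishes only on $Z_i$. Then $\chi$ vanishes on the fundamental group of the generic fiber of a pencil.
\end{lem}

\begin{proof}
Take this neighborhood $B$ to be compact, and choose $\delta>0$ with $|F|>\delta$ on $\partial B$. Then $F$ is a proper map from the open set $B\cap\{|F|<\delta\}$ to the disk of radius $\delta$. Let $Y$ be a connected component of a non-empty fiber over a regular value. It is a smooth projective hypersurface of $\bar X$.

Let $X'\supset X\cup B$ be the complement in $\bar X$ of the polar divisor of $\omega$, and let $a:X'\to A:=\Alb(X')$. By (F2), $\omega=a^*\eta$ for an invariant form $\eta$. Let $A_Y$ be the image of the homomorphism $\Alb(Y)\to A$ induced by $a|_Y$. Since $\omega$ pulls back to zero on $Y$, (F2) for $Y$ shows that $\eta$ vanishes on $A_Y$. So $\omega$ is the pull-back of a form under $b:X'\to A/A_Y$, and in particular $b$ is not constant.

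The map $b$ contracts $Y$ to a point. A small tube around $Y$ is filled by compact connected components of fibers of $F$, and $b$ sends this tube into a coordinate ball. By the maximum principle, $b$ contracts each of these hypersurfaces. Hence $b$ has rank at most one on an open set, and its image is a curve.

Normalize this curve in the algebraic closure of its function field in $\bc(X)$ (Stein factorization). We find that $b|_X$ factors through a pencil $f:X\to C$. The form $\omega$ pulls back to zero on the generic fiber of $f$, and so does the class $\chi=[\re\omega]$.
\end{proof}

\begin{aspt}
By Lemma~\ref{lem-pencil} we may assume, for the rest of the section, that every neighborhood of every $Z_i$ meets $L:=F^{-1}(0)\setminus Z$.
\end{aspt}

Outside $Z$, the function $F$ is a submersion on each stratum. So $L$ is a smooth hypersurface transverse to all the strata, and $L\cap X$ is dense in $L$.

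\begin{lem}\label{lem-tube}
Each $Z_i$ has arbitrarily small open neighborhoods $U\subset\bar X$ with the following property: for every component $\tilde U$ of $\pi^{-1}(U\cap X)$ and every $c\in\br$, the set $\tilde U\cap\{h<c\}$ is connected.
\end{lem}

\begin{proof}
Let $\beta:\bar X\to[0,1]$ be a smooth function equal to $1$ on $Z_i$. We take its support in a small neighborhood of $Z_i$, contained in the domain of $F$ and disjoint from the other $Z_j$. By Sard's theorem, some $t\in(0,1)$ is a regular value of $\beta|_{L\cap S}$ for every stratum $S$. This means that
\[
(dF,d\beta):\cT_p\to\bc\times\br
\]
is onto at every point of $\{\beta=t,\ F=0\}$. Surjectivity is an open condition and $\{\beta=t\}$ is compact, so the same holds on $\{\beta=t,\ |F|<\delta\}$ for some $\delta>0$. Also, $dF:\cT_p\to\bc$ is onto wherever $F\neq0$.

Put $\Delta^*:=\{w\in\bc\mid0<|w|<\delta\}$. The set $\{\beta\geq t\}\cap F^{-1}(\Delta^*)$ is a manifold with boundary, proper over $\Delta^*$. Using a partition of unity, we lift the two real coordinate vector fields of $\Delta^*$ to logarithmic vector fields on it which are tangent to $\{\beta=t\}$. As in Ehresmann's theorem, their flows give local trivializations, and these preserve $X$. Hence
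\begin{equation}\label{eq-milnor}
F:X\cap\{\beta>t\}\cap F^{-1}(\Delta^*)\longrightarrow\Delta^*
\end{equation}
is a locally trivial fibration.

Let $U$ be the component of $\{\beta>t,\ |F|<\delta\}$ containing $Z_i$. Let $\tilde U$ be as in the statement, and put $\tilde F:=F\circ\pi$ and $\tilde U^*:=\tilde U\setminus\tilde F^{-1}(0)$. A proper analytic subset does not disconnect a complex manifold, so $U\cap X$ and $\tilde U^*$ are connected. The space $\tilde U^*$ is a covering of a component of the source of~\eqref{eq-milnor}. Therefore $\tilde F:\tilde U^*\to\Delta^*$ is a Serre fibration.

By the Assumption, $U\cap X$ contains a point of $L$. This point lifts to $\tilde U$, because $U\cap X$ is connected. At the lift, $\tilde F$ vanishes and is a submersion. So a small circle around $0$ lifts to a loop in $\tilde U^*$, and $\pi_1(\tilde U^*)\to\pi_1(\Delta^*)$ is onto. By the homotopy exact sequence, the fibers of $\tilde U^*\to\Delta^*$ are path connected.

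For each $c'\in\br$ the set $\Delta^*\cap\{\re w<c'\}$ is path connected, and hence so is its preimage in $\tilde U^*$. This preimage is dense in $\tilde U\cap\{\re\tilde F<c'\}$, which is therefore connected. Finally, $h-\re\tilde F$ is constant on $\tilde U$.
\end{proof}

\begin{lem}\label{lem-conn}
For every $c\in\br$, the subsets $\{h<c\}$ and $\{h>c\}$ of $\tilde X$ are connected.
\end{lem}

\begin{proof}
The Assumption also holds for $-\omega$, so it suffices to treat $\{h<c\}$. Choose pairwise disjoint neighborhoods $U_i$ of the $Z_i$ as in Lemma~\ref{lem-tube}. A Hermitian metric on $\cT$ gives a logarithmic vector field $v$ on $\bar X$ with $\omega(v)=-\|\omega\|^2$. Its flow $\psi_t$ is complete, preserves $X$, and lifts to $\tilde X$. The function $h$ does not increase along it. More precisely,
\[
h(x)-h(\psi_1x)=e(\pi(\psi_1x)),\qquad\text{where }
e(p):=\int_{-1}^0\|\omega\|^2(\psi_tp)\,dt.
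\]
The function $e$ is continuous on $\bar X$ and positive outside $Z$. Since $\bar X\setminus\bigcup U_i$ is compact, there is $\varepsilon>0$ such that
\begin{equation}\label{eq-drop}
h(\psi_1x)\leq h(x)-2\varepsilon\quad\text{unless}\quad\pi(\psi_1x)\in\textstyle\bigcup U_i.
\end{equation}

Let $x,y\in\{h<c\}$, and let $m$ be the infimum, over all paths from $x$ to $y$ in $\tilde X$, of the maximum of $h$ on the path. We must show that $m<c$. Suppose not. Decreasing $\varepsilon$, we may assume that $h(x),h(y)<m-\varepsilon$.

Take a path from $x$ to $y$ on which $h<m+\varepsilon$. Apply $\psi_1$ to it, and join the new endpoints to $x$ and $y$ along their flow lines. This gives a path $\gamma$ from $x$ to $y$. By~\eqref{eq-drop}, each point of $\gamma$ with $h\geq m-\varepsilon$ lies over $\bigcup U_i$.

Consider the maximal open intervals on which $h\circ\gamma>m-\varepsilon$. By uniform continuity, $h\circ\gamma$ reaches $m-\varepsilon/2$ on only finitely many of them. The closure of each of these is mapped into a single component $\tilde U$ of some $\pi^{-1}(U_i\cap X)$, with both endpoints at height $m-\varepsilon$. By Lemma~\ref{lem-tube}, we can replace this piece of $\gamma$ by a path in $\tilde U\cap\{h<m-\varepsilon/2\}$. We obtain a path from $x$ to $y$ on which $h<m-\varepsilon/2$, contrary to the definition of $m$.
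\end{proof}

\begin{proof}[Proof of Theorem{\rm~\ref{thm-alt}}]
We show that, under the Assumption, $\ker\chi$ is finitely generated. The function $h$ descends to $u:X\to\br/\bz$. Let $M$ be the real oriented blow-up of $\bar X$ along the components of $\cD$, obtained locally by passing to polar coordinates in $z_1,\dots,z_r$. It is a compact manifold with corners whose interior is $X$. By~\eqref{eq-local}, locally and up to a constant,
\[
u=\frac1{2\pi}\sum_{j=1}^r n_j\arg z_j+\re g,
\]
so $u$ extends smoothly to $M$. Choose $c\in\br$ whose class is a regular value of $u$ on $X$ and on every face of $M$. Then $Y:=X\cap u^{-1}(c)$ is the interior of a compact manifold with corners, so it has the homotopy type of a finite complex.

The sets $\{h\leq c\}$ and $\{h\geq c\}$ are manifolds with common boundary $h^{-1}(c)\neq\emptyset$, and they are connected by Lemma~\ref{lem-conn}. Since $H_1(\tilde X)=0$, the Mayer--Vietoris sequence shows that $h^{-1}(c)$ is connected. As $\chi$ is onto, $h^{-1}(c)\to Y$ is a regular covering with group $\ker\chi$. Hence $\ker\chi$ is a quotient of the finitely generated group $\pi_1(Y)$.
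\end{proof}

\section{Isolated characters and Frobenius automorphisms}\label{sec-isol}

This section does not depend on \S\ref{sec-orb} or \S\ref{sec-log}. For a prime $\ell$, the maximal abelian pro-$\ell$ quotient of $\hat G$ is $H_1(X;\bz_\ell)$. So the continuous automorphisms of $\hat G$ act on $H_1(X;\bq_\ell)$. The following lemma is standard, cf.~\cite[Lemma~3.1]{AN}.

\begin{lem}\label{lem-frob}
For each prime $\ell$ there is a continuous automorphism $\sigma$ of $\hat G$ none of whose eigenvalues on $H_1(X;\bq_\ell)$ is a root of unity.
\end{lem}

\begin{proof}
Let $a:X\to A:=\Alb(X)$ send the base point to $0$. These data are defined over a finitely generated field $K_0\subset\bc$. By (F2) and (F4), $\Gal(\bar K_0/K_0)$ acts on $\hat G$, and $a$ identifies $H_1(X;\bq_\ell)$ equivariantly with $T_\ell A\otimes\bq_\ell$, where $T_\ell A=\varprojlim A[\ell^n]$.

Spread $A$ out to an extension $\cA$ of an abelian scheme by a torus, over a finitely generated normal $\bz[1/\ell]$-algebra with fraction field $K_0$. Take a maximal ideal of this algebra, with residue field $\bff_q$, and let $\sigma\in\Gal(\bar K_0/K_0)$ be a Frobenius element above it. The group schemes $\cA[\ell^n]$ are finite \'etale. Hence, for each $m\geq1$, reduction embeds the $\ell$-power torsion points of $A$ fixed by $\sigma^m$ into the finite group $\cA(\bff_{q^m})$. So $\sigma^m$ fixes no non-zero element of $T_\ell A$.
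\end{proof}

\begin{prop}\label{prop-isol}
Every isolated point $\xi$ of $\Sigma_k(G)$ is a torsion character.
\end{prop}

\begin{proof}
The point $\xi$ lies on a zero-dimensional component of the $\bq$-scheme defined by $I_k$. So its values generate a number field $E$. Infinitely many primes split completely in $E$, and $G$ is finitely generated. We may therefore choose a prime $\ell$ and an embedding $E\subset\bq_\ell$ such that $\xi(G)\subset\bz_\ell^*$. By~\eqref{eq-ideal}, $\xi$ belongs to
\[
\Sigma:=\{\rho:G\to\bz_\ell^*\mid\rho(I_k)=0\}
=\{\rho:G\to\bz_\ell^*\mid\dim H^1(G;(\bq_\ell)_\rho)\geq k\}.
\]
A zero-dimensional component is Zariski open and has finitely many $\bq_\ell$-points. So $\xi$ is $\ell$-adically isolated in $\Sigma$: for some $n$, it is the only element of $\Sigma$ congruent to $\xi$ modulo $\ell^n$.

Every character $\rho:G\to\bz_\ell^*$ extends uniquely to a continuous character of $\hat G$. The same is true of its cocycles. Indeed, since $G$ is finitely generated, a cocycle takes values in some $\ell^{-j}\bz_\ell$, and together with $\rho$ it defines a homomorphism to the profinite group $\ell^{-j}\bz_\ell\rtimes\bz_\ell^*$. Thus $H^1(G;(\bq_\ell)_\rho)$ is the continuous cohomology of $\hat G$. It follows that every continuous automorphism of $\hat G$ preserves $\Sigma$.

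Let $\sigma$ be as in Lemma~\ref{lem-frob}. It permutes the finitely many continuous characters $\hat G\to(\bz/\ell^n)^*$, so $\xi\circ\sigma^m\equiv\xi\pmod{\ell^n}$ for some $m\geq1$. By the choice of $n$, we get $\xi\circ\sigma^m=\xi$. The $\ell$-adic logarithm of $\xi$ is then a linear form on $H_1(X;\bq_\ell)$ fixed by $\sigma^m$, so it is zero. Since $\log:\bz_\ell^*\to\bq_\ell$ has finite kernel, $\xi$ is torsion.
\end{proof}

\section{Generic characters and orbifold maps}\label{sec-char}

\begin{prop}\label{prop-pos}
Let $V$ be a positive-dimensional irreducible component of $\Sigma_k(G)$, $k\geq1$. There are a pencil $f:X\to C$, with orbifold structure $\varphi$ as in Lemma{\rm~\ref{lem-orb}}, and an irreducible component $W$ of $\Sigma_k(\orb(C_\varphi))$, such that $V=f^*(W)$.
\end{prop}

\begin{proof}
Let $K:=\bc(V)$ and $\xi:=\xi_V$. By~\eqref{eq-generic}, $\dim H^1(G;K_\xi)\geq k$. As $\dim V>0$, some function $\xi(g)$ is not constant. It has a pole along a prime divisor of a normal projective model of $V$. Let $\nu$ be the order of vanishing along this divisor. Then $\chi:=\nu\circ\xi:G\to\bz$ is non-zero.

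Suppose that $\ker\chi$ were finitely generated. Lemma~\ref{lem-val} with $N=\ker\chi$ would give $H^1(G;K_\xi)=H^1(\bz;K_\xi)$. This space is zero because $\xi$ is non-trivial, a contradiction.

So Theorem~\ref{thm-alt} provides a pencil $f:X\to C$. By Lemma~\ref{lem-orb}, $\Pi:=\orb(C_\varphi)$ is the quotient of $G$ by a finitely generated normal subgroup $N\subset\ker\chi$. By Lemma~\ref{lem-val}, $\xi$ is trivial on $N$ and $\dim H^1(\Pi;K_\xi)\geq k$. The first statement says that $V=f^*(W)$ for an irreducible closed subvariety $W\subset\bt_\Pi$, whose generic character is induced by $\xi$. The second says, by~\eqref{eq-generic}, that $W\subset\Sigma_k(\Pi)$.

Let $W'$ be an irreducible component of $\Sigma_k(\Pi)$ containing $W$. By~\eqref{eq-infl} we have $V\subset f^*(W')\subset\Sigma_k(G)$. As $V$ is a component, $V=f^*(W')$, and so $W=W'$.
\end{proof}

\begin{proof}[Proof of Theorem{\rm~\ref{thm-main}}]
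If $\dim V>0$, then $V$ is of kind~\eqref{main-orb} by Proposition~\ref{prop-pos}. So a component which is not of kind~\eqref{main-orb} is an isolated point, and it is torsion by Proposition~\ref{prop-isol}.
\end{proof}

In~\cite{ACM} the main theorem is deduced from a statement about individual cohomology classes, \cite[Theorem~5.1]{ACM}. Here that statement comes out as a consequence.

\begin{cor}
Let $\xi\in\Sigma_1(X)$ be a non-torsion character. There are a surjective orbifold morphism $f:X\to C_\varphi$ and a character $\xi_C$ of $\Pi:=\orb(C_\varphi)$ such that $\xi=f^*(\xi_C)$ and $f^*:H^1(\Pi;\bc_{\xi_C})\to H^1(X;\bc_\xi)$ is an isomorphism.
\end{cor}

\begin{proof}
Let $k:=\dim H^1(X;\bc_\xi)$. By Proposition~\ref{prop-isol}, $\xi$ lies on a positive-dimensional component of $\Sigma_k(X)$. By Proposition~\ref{prop-pos}, $\xi=f^*(\xi_C)$ for a pencil $f$ and some $\xi_C\in\Sigma_k(\Pi)$. The map $f^*$ is injective on $H^1$, and its source has dimension at least $k$.
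\end{proof}

\section{Examples}\label{sec-exam}

\begin{example}
The curve $X=\bp^1\setminus\{0,1,\infty\}$ is used in~\cite{ACM} to show that a boundary component cannot be filled in merely because a character does not ramify along it. The logarithmic tangent bundle keeps track of such components. Let $\chi$ be the winding number around $0$, so that $2\pi\sqrt{-1}\,\omega=dz/z$. As an ordinary form, $\omega$ has neither a zero nor a pole at $1$. However, $\omega((z-1)\partial_z)$ vanishes there. Thus $Z=\{1\}$ and Lemma~\ref{lem-pencil} applies, in agreement with the fact that $\ker\chi$ is not finitely generated. If the point $1$ is filled in, then $Z$ is empty and $\ker\chi$ is trivial.
\end{example}

\begin{example}
Let $X=(\bc\setminus\{0,1\})^2\subset\bp^1\times\bp^1$ and $2\pi\sqrt{-1}\,\omega=dx/x+dy/y$. Then $Z$ is the double point $(1,1)$ of $\cD$, and $F^{-1}(0)$ is a piece of the curve $xy=1$. The Assumption of~\S\ref{sec-log} holds, so $\ker\chi$ is finitely generated. Lemma~\ref{lem-tube} treats this corner of the boundary exactly as it would treat a zero of $\omega$ inside $X$.
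\end{example}

\begin{example}
Let $\Gamma=\bz^2\rtimes\bz$, where the generator of $\bz$ acts by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Every non-zero homomorphism $\Gamma\to\bz$ has kernel $\bz^2$. On the other hand, $\bt_\Gamma=\bc^*$ and $\Sigma_1(\Gamma)=\{1,(3\pm\sqrt5)/2\}$ has non-torsion isolated points. So finite generation of kernels cannot by itself give Proposition~\ref{prop-isol}, and some further input such as Lemma~\ref{lem-frob} is needed.
\end{example}

\end{document}
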